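# A compactification of the moduli of stable supermaps, and Gromov–Witten classes of superschemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The superstack of stable supermaps to a projective superscheme $\mathcal Y$ is in general not proper when $\mathcal Y$ has odd directions. We embed it as an open substack of a proper Deligne–Mumford superstack, for every projective $\mathcal Y$, in every genus and with arbitrary punctures. The new points are maps from supercurves whose superconformal structure degenerates. For smooth $\mathcal Y$ the perfect obstruction theory extends to the compactification. Integration then gives deformation invariant Gromov–Witten classes that satisfy the splitting and genus reduction axioms.

## 1. Introduction

Gromov–Witten theory requires a proper moduli space with a perfect obstruction theory. In supergeometry the candidate is the superstack $\mathfrak{SM}_{g,\mathfrak n}(\mathcal Y,\beta)$ of stable supermaps from SUSY curves to a projective superscheme $\mathcal Y$, introduced by Bruzzo, Hernández Ruipérez and Manin [BHM]. Here $\mathfrak n=(n_{NS},n_{RR})$ counts the Neveu–Schwarz (NS) and Ramond–Ramond (RR) punctures. Bruzzo and Hernández Ruipérez [BH1] proved that it is Deligne–Mumford. With Pavia and Ricolfi [BHPR] they constructed its obstruction theory and confirmed the dimension formula conjectured in [BH1].

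Properness, however, fails. The bosonic reduction is fibred in linear spaces over the stack of stable spin maps [BH1, §3.2], and these spaces are nonzero already for curves of positive degree in $\mathbb P^{r|s}$ with $s>0$. The invariants of Keßler, Sheshmani and Yau [KSY] concern ordinary targets in genus zero, where this difficulty does not arise.

In this paper we remove the obstacle. The results are as follows.

* For every projective $\mathcal Y$, possibly singular or non-split, we construct **proper Deligne–Mumford superstacks** $\overline{\mathfrak{SM}}_{g,\mathfrak n}(\mathcal Y,\beta,e)$, $e\in\mathbb Z$ (Theorems 2.6 and 3.4). The one with $e=0$ contains $\mathfrak{SM}_{g,\mathfrak n}(\mathcal Y,\beta)$ as an open substack, and equals it when $\mathcal Y$ is bosonic (Proposition 2.7).
* For smooth $\mathcal Y$ they carry perfect obstruction theories. For $e=0$ the virtual dimension is that of [BH1] (Theorem 4.1).
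* Their virtual classes define Gromov–Witten classes of $\mathcal Y$ in all genera. These are deformation invariant and form a cohomological field theory (Theorem 5.1).

The idea is to let the source degenerate when the odd part of the map tends to infinity. We consider arbitrary distributions of rank $0|1$, which may even be integrable on whole components. We require only that, wherever the distribution is worse than a superconformal structure with a Ramond puncture, the map be immersive along it. This condition is local on the curve, so it is compatible with gluing.

Several ingredients come from earlier work. Our sources are log twisted $1|1$-curves as in Wakabayashi [Wak], who studied the superconformal case. On the bosonic level the closest work is the compactification of spin fields by Chen, Janda, Ruan and Sauvaget [CJRS, CJR]. It suggested our stability condition and the strategy of marking zeros and then contracting. Those authors put a logarithmic structure on the target, and show that limits can fail to exist without it. We use no such structure, and instead allow a restricted kind of base point, in the spirit of quasimaps [CKM].

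We do not claim that the open substack is dense, and we do not discuss the unit and divisor axioms.

**Conventions.** Superschemes are locally of finite type over $\mathbb C$. We follow [BH2] for superstacks and [FKP] for prestable SUSY curves. We write $Y$ for the bosonic reduction of $\mathcal Y$, $\mathcal J$ for its ideal, and $\mathcal F=\Pi\mathcal J/\mathcal J^2$. Curve classes $\beta$ are taken in $H_2(Y,\mathbb Z)$, and $n=n_{NS}+n_{RR}$.

## 2. The superstack of stable quasi-SUSY maps

### 2.1. Log supercurves

**Definition 2.1.** A *log supercurve* over $\mathcal S$ is a proper flat Deligne–Mumford superstack $\pi\colon\mathcal X\to\mathcal S$ with connected fibres, together with:

1. disjoint Cartier divisors $\Sigma_1,\dots,\Sigma_n$, the *punctures*, each meeting every geometric fibre in one point;
2. a maximal atlas of étale charts, modelled either on $\mathbb A^{1|1}_{\mathcal S}$ with coordinates $x|\zeta$ (a puncture being given by $x=0$), or on $\{xy=q\}\subset\mathbb A^{2|1}_{\mathcal S}$ with coordinates $x,y|\zeta$ and $q\in\mathcal O_{\mathcal S}$ even.

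Nodes and punctures are called *special points*. We impose two conditions.

* Stabilizers are trivial, except at some special points, where they are $\mu_2$ acting by $-1$ on all coordinates of a suitable chart.
* At a node, any two charts are related, up to exchanging $x$ and $y$, by $x'=ux$, $y'=vy$, where $u,v$ are units and $uv\in\mathcal O_{\mathcal S}$.

A special point is *NS* if its stabilizer is $\mu_2$, and *RR* otherwise.

Let $\partial$ denote $\partial_x$, $x\partial_x$ or $x\partial_x-y\partial_y$ at an ordinary point, a puncture or a node respectively. The fields $\partial,\partial_\zeta$ generate a well-defined locally free sheaf $\mathcal T$ of rank $1|1$. As for ordinary nodal curves, the units $u,v$ are unique. So, étale locally near a fibre with $k$ nodes, the parameters $q$ define a morphism $\mathcal S\to\mathfrak A=[\mathbb A^1/\mathbb G_m]^k$.

Over an ordinary scheme we have $\mathcal O_{\mathcal X}=\mathcal O_X\oplus\Pi\mathcal L$. Here $X$ is a twisted curve [AV], and $\mathcal L$ is a line bundle on which every nontrivial stabilizer acts by $-1$. The second condition is then automatic [Ols]. We write $\omega_{\log}$ for the log dualizing sheaf of $X$. Both $\omega_{\log}$ and $\mathcal L^2$ descend to the coarse curve.

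**Lemma 2.2.** *Let $\mathcal S\subset\mathcal S'$ be an affine square-zero extension with ideal $I$, and fix an extension of $\mathcal S\to\mathfrak A$ to $\mathcal S'$. Compatible liftings of $\mathcal X$ exist. Their isomorphism classes form a torsor under the even part of $H^1(\mathcal T\otimes I)$, and their automorphisms are the even part of $H^0(\mathcal T\otimes I)$.*

*Proof.* Fix the lifted parameters $q$, and use only transitions with $uv=1$. Charts lift by lifting their equations. Transitions lift by lifting the new coordinates; at a special point this means lifting $u$ and $\zeta'$. Two lifts of a transition differ by an even section of $\mathcal T\otimes I$. At NS points, equivariant charts are recovered by averaging over $\mu_2$. The obstruction to gluing lies in $H^2(\mathcal T\otimes I)=0$. ∎

**Proposition 2.3.** *Log supercurves of genus $g$ with punctures of type $\mathfrak n$ form a smooth algebraic superstack $\mathfrak C$.*

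*Proof.* Let $\mathfrak C'$ classify log supercurves with a closed embedding of a nonempty disjoint union of copies of $\mathbb A^{0|1}_{\mathcal S}$ in the non-special locus. Denoting the image by $\mathcal Z$, we require that on each fibre $H^0(\mathcal T(-\mathcal Z))=0$ and that the curve marked by the punctures and by $\mathcal Z$ be stable. The morphism $\mathfrak C'\to\mathfrak C$ is representable, smooth and surjective. So it suffices to give $\mathfrak C'$ an étale atlas of smooth superschemes.

Lemma 2.2 holds for $\mathfrak C'$ with $\mathcal T(-\mathcal Z)$ in place of $\mathcal T$. The sheaf $\mathcal E=R^1\pi_*\mathcal T(-\mathcal Z)$ is locally free and commutes with base change.

The stack $\mathfrak C'_{\rm bos}$ classifies stable twisted curves with a line bundle trivialized at the extra points. It is smooth and Deligne–Mumford, and the node parameters are part of a coordinate system [Ols]. Let $U$ be a small affine étale chart on which the odd part of $\mathcal E$ is free, of rank $l$, and put $\mathcal U=U\times\mathbb A^{0|l}$. A basis of this odd part defines a first-order deformation in the odd directions. By Lemma 2.2 it extends to a family over $\mathcal U$ with the same node parameters.

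The resulting morphism $\mathcal U\to\mathfrak C'$ is formally étale. Indeed, fix a square-zero extension and a lift to $\mathfrak A$. The lifts to $\mathcal U$ and to $\mathfrak C'$ are torsors under the even parts of $T_{\mathcal U/\mathfrak A}\otimes I$ and $\mathcal E\otimes I$. They are compared by the Kodaira–Spencer map $T_{\mathcal U/\mathfrak A}\to\mathcal E$. This is an isomorphism along $U$ by construction, hence an isomorphism.

It follows that, for any $\mathcal S\to\mathfrak C'$, the product $\mathcal U\times_{\mathfrak C'}\mathcal S$ is represented by the unique étale $\mathcal S$-superspace lifting $U\times_{\mathfrak C'_{\rm bos}}\mathcal S_{\rm bos}$. So the superschemes $\mathcal U$ form the required atlas. ∎

### 2.2. Stable quasi-SUSY maps

A *distribution* on a log supercurve is a subbundle $\mathcal D\subset\mathcal T$ of rank $0|1$. In a chart it has a unique generator $D=\partial_\zeta+a\partial$ with $a$ odd. Half the bracket defines the *Frobenius form* $\tau\colon\mathcal D^{\otimes2}\to\mathcal T/\mathcal D$.

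Over an ordinary scheme $a$ is a multiple of $\zeta$, so that $D=\partial_\zeta+\tau\zeta\partial$ and $D^2=\tau\partial$. Describing morphisms $\phi\colon\mathcal X\to\mathcal Y$ as in [BH1, Lemma 3.4], we see that a triple $(\mathcal X,\mathcal D,\phi)$ over an ordinary scheme amounts to $(X,\mathcal L)$ together with arbitrary morphisms
$$f\colon X\to Y,\qquad \lambda\colon f^*\mathcal F\to\mathcal L,\qquad \tau\colon\omega_{\log}\to\mathcal L^2. \tag{2.1}$$
The morphism $\lambda$ is nonzero at a point exactly when $d\phi$ does not vanish on $\mathcal D$ there.

**Definition 2.4.** A triple $(\mathcal X,\mathcal D,\phi)$ over $\mathcal S$ is a *stable quasi-SUSY map* if every geometric fibre satisfies the following conditions.

* **(ND)** At each point where $\lambda$ vanishes, either $\tau\ne0$, or the point is not special and is a simple zero of $\tau$.
* **(S)** Every irreducible component $E$ contracted by $f$ with $\deg\omega_{\log}|_E\le0$ has $\deg\mathcal L|_E>0$.

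We denote by $\overline{\mathfrak{SM}}_{g,\mathfrak n}(\mathcal Y,\beta,e)$, or simply $\overline{\mathfrak{SM}}$, the superstack of such maps with $f_*[X]=\beta$ and $\deg(\mathcal L^2\otimes\omega_{\log}^{-1})=e$.

Fix a very ample line bundle $\mathcal H$ on $Y$ such that $\mathcal F\otimes\mathcal H$ is globally generated, and put
$$B=\mathcal L^2\otimes f^*\mathcal H^3,\qquad A=\omega_{\log}\otimes B^3.$$

**Lemma 2.5.** *Assume (ND). Then (S) holds if and only if $A$ is ample, and in that case $B$ has nonnegative degree on every component. Being a stable quasi-SUSY map is an open condition.*

*Proof.* Let $E$ be a component and $d=\deg f^*\mathcal H|_E$. If $\lambda|_E\neq0$, then $\deg\mathcal L^2|_E\ge-2d$. Otherwise $\tau|_E\ne0$, and $\deg\mathcal L^2|_E\ge\deg\omega_{\log}|_E\ge-2$. There are three cases.

* If $d>0$, then $B$ and $A$ have positive degree on $E$.
* If $d=0$ and $\deg\omega_{\log}|_E>0$, then $\deg B|_E\ge0$ and $\deg A|_E>0$.
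* If $d=0$ and $\deg\omega_{\log}|_E\le0$, then $\deg A|_E>0$ if and only if $\deg\mathcal L|_E>0$.

This proves the first assertion. Condition (ND) fails exactly on the closed set $\{\lambda=\tau=\partial\tau=0\}$, because $\partial\tau$ vanishes automatically at special points. Since $\pi$ is proper and ampleness is open, the second assertion follows. ∎

### 2.3. The superstack is Deligne–Mumford

**Theorem 2.6.** *$\overline{\mathfrak{SM}}$ is a Deligne–Mumford superstack, locally of finite type and representable over $\mathfrak C$.*

*Proof.* Distributions are the sections of a bundle $\mathbb G\to\mathcal X$ with fibre $\mathbb A^{0|1}$. Its structure sheaf is locally free of rank $1|1$ over $\mathcal O_{\mathcal X}$. Since odd functions have square zero, a section is the same as an even linear form $\mathcal O_{\mathbb G}\to\mathcal O_{\mathcal X}$ sending $1$ to $1$. These forms are represented by a superscheme affine over $\mathcal S$, because $R\pi_*\mathcal O_{\mathbb G}^\vee$ is locally a two-term complex of free modules.

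Morphisms $\mathcal X\to\mathcal Y$ factor uniquely through the coarse space of $\mathcal X$, obtained by taking $\mu_2$-invariants. This space is flat and commutes with base change. It is projective étale locally on $\mathcal S$: take a divisor in the non-special locus meeting every component, and apply [FKP, Prop. A.2]. The morphisms are therefore represented by a superscheme [BHP, §4].

By Proposition 2.3 and Lemma 2.5, $\overline{\mathfrak{SM}}$ is algebraic. By [BH2, Prop. 3.68] it remains to show that geometric points have no infinitesimal automorphisms.

*Odd automorphisms.* For an odd field $\xi=b\partial_\zeta+h\zeta\partial$ we have $[D,\xi]\equiv(h+\tau b)\partial$ modulo $\mathcal D$. So the odd fields preserving $\mathcal D$ are
$$\xi=b(\partial_\zeta-\tau\zeta\partial),\qquad b\in\mathcal L^{-1}. \tag{2.2}$$
Such a field preserves $\phi$ if and only if $b\lambda=0$ and $b\tau\,df=0$. This forces $b|_E=0$ unless $\lambda|_E=0$ and $E$ is contracted. In that case $\deg\mathcal L|_E>0$, by (S) or because $\tau|_E\neq0$, and again $b|_E=0$.

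*Even automorphisms.* These consist of a vector field $\xi$ on $X$ and a lift to $\mathcal L$. On the normalization of a component $E$, the field $\xi$ is a section of $\omega_{\log}^{-1}$. Suppose it is nonzero there. Then $E$ is contracted and $\deg\omega_{\log}|_E\le0$, so $\deg\mathcal L|_E>0$.

If $\lambda|_E=0$, then $\tau$ has more than $\deg\omega_{\log}^{-1}|_E$ distinct non-special zeros on $E$. The field $\xi$ vanishes at all of them, which is impossible.

Otherwise, let $\lambda_0\in H^0(\mathcal L|_E)$ be a nonzero component of $\lambda$. The ratio of any other component to $\lambda_0$ is killed by $\xi$, hence is constant. So $\lambda$ vanishes at any zero $p$ of $\lambda_0$, and such a zero exists. By (ND), $\sigma=\lambda_0^2/\tau$ is a nonzero rational section of $\omega_{\log}$ vanishing at $p$. But $\sigma$ is $\xi$-invariant, so $\sigma(\xi)$ is a nonzero constant, a contradiction.

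Thus $\xi=0$, and the lift is a scalar on $\mathcal L$. It vanishes because $(\lambda,\tau)\ne0$. ∎

### 2.4. Stable supermaps form an open substack

**Proposition 2.7.** *The open substack of $\overline{\mathfrak{SM}}_{g,\mathfrak n}(\mathcal Y,\beta,0)$ on which $\tau$ is invertible is isomorphic to $\mathfrak{SM}_{g,\mathfrak n}(\mathcal Y,\beta)$. It is the whole superstack if $\mathcal Y$ is bosonic.*

*Proof.* Let $\mathfrak C^{\rm sc}$ classify pairs $(\mathcal X,\mathcal D)$ with $\tau$ invertible. Let $\mathfrak M^{\rm pre}$ be the smooth algebraic superstack of prestable SUSY curves [FKP, BHPR]. We show that taking coarse spaces gives an isomorphism $\kappa\colon\mathfrak C^{\rm sc}\to\mathfrak M^{\rm pre}$.

Write $D=\partial_\zeta+(a_0+\zeta a_1)\partial$ with $a_0,a_1$ independent of $\zeta$. Applying $1-\zeta a_0\partial$ to the even coordinates brings $D$ to the form $\partial_\zeta+\tau\zeta\partial$. After replacing $\zeta$ by $\sqrt\tau\,\zeta$, the distribution is generated by $\partial_\zeta+\zeta\partial$. Both changes stay in the atlas and are $\mu_2$-equivariant.

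Away from NS points this is the standard local form of a SUSY curve. At an NS puncture the invariants $z_1=x^2/2$, $\theta_1=x\zeta$ are superconformal coordinates, and $\Sigma_i$ maps onto the section $z_1=\theta_1=0$. At an NS node we add $z_2=-y^2/2$, $\theta_2=y\zeta$, and obtain
$$z_1z_2=-(q/2)^2,\quad z_1\theta_2=(q/2)\theta_1,\quad z_2\theta_1=-(q/2)\theta_2,\quad\theta_1\theta_2=0.$$
This is the standard NS node of [FKP], so $\kappa$ is defined.

On bosonic reductions $\kappa$ sends a twisted spin bundle to its direct image on the coarse curve. This is the equivalence of [AJ] between twisted and torsion-free spin curves; the prestable case follows from the stable one by adding NS punctures.

The sheaf map $\mathcal T\to\mathcal Hom(\mathcal D,\mathcal T/\mathcal D)$ given by $\xi\mapsto[\xi,\cdot\,]$ restricts to an isomorphism on $\mathcal D$. So any obstruction to lifting $\mathcal D$ can be cancelled by changing the lift of $\mathcal X$, and $\mathfrak C^{\rm sc}$ is smooth. By (2.2) the odd part of the kernel of this map is $\mathcal L^{-1}$. Hence the odd infinitesimal automorphisms and deformations of a geometric point are $H^0(\mathcal L^{-1})$ and $H^1(\mathcal L^{-1})$.

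For SUSY curves, smooth points and punctures are locally rigid, and the miniversal deformation of either type of node has a single even parameter [FKP]. So the corresponding spaces for $\mathfrak M^{\rm pre}$ are $H^0$ and $H^1$ of the sheaf of odd superconformal fields preserving the punctures.

This sheaf is the direct image of $\mathcal L^{-1}$. To see this, write a local section in the form (2.2) away from the special points. At an RR point, $b=\xi(\zeta)$ is regular. At an NS point, $xb=\xi(\theta_1)$ is regular and vanishes at $x=0$, either because $\xi$ preserves the puncture or because $\xi(\theta_1)$ is zero on the other branch. So $b$ is regular there too.

Thus $\kappa$ is étale and is an isomorphism on bosonic reductions, hence an isomorphism. Morphisms to $\mathcal Y$ correspond, and (S) is the usual stability condition when $\mathcal L^2\simeq\omega_{\log}$. Finally, if $\mathcal F=0$, then (ND) says that $\tau$ has exactly $e$ zeros. ∎

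An NS puncture has coarse space $\mathcal S$. So the evaluation morphisms to $\mathcal Y$ at the NS punctures extend to $\overline{\mathfrak{SM}}$.

## 3. Bosonic reduction and properness

Let $M$ be the bosonic reduction of $\overline{\mathfrak{SM}}$. It classifies the data (2.1) subject to (ND) and (S).

### 3.1. Gluing and boundedness

Let $\mathbf P$ be the stack of tuples consisting of a point $p\in Y$, a line $L$, a linear map $\lambda\colon\mathcal F|_p\to L$ and an element $\tau\in L^2$, with $(\lambda,\tau)\ne0$. It is a weighted projective stack over $Y$ with weights $1$ and $2$, so it is proper and Deligne–Mumford. Its nontrivial stabilizers occur along $\{\lambda=0\}=Y\times B\mu_2$. Its rigidified inertia stack [AGV] is therefore
$$\mathbf I=\mathbf P\sqcup Y.$$

The residue trivializes $\omega_{\log}$ at a puncture. By (ND) we obtain morphisms $\mathrm{ev}_i\colon M\to\mathbf I$, which land in $\mathbf P$ for RR punctures and in $Y$ for NS punctures. Let $\iota$ be the involution of $\mathbf I$ induced by $\tau\mapsto-\tau$.

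**Lemma 3.1.** *Over an ordinary scheme, a stable quasi-SUSY map with a distinguished node and an ordering of its branches is equivalent to the following data: a possibly disconnected stable quasi-SUSY map with two further punctures $p_\pm$, and an isomorphism $\mathrm{ev}_+\simeq\iota\circ\mathrm{ev}_-$, such that the glued curve is connected. The invariants $\beta$ and $e$ are additive.*

*Proof.* The sheaf $\omega_{\log}$ pulls back to that of the partial normalization, and the residues on the two branches are opposite. Gluing $(\mathcal L,f,\lambda,\tau)$ therefore means identifying two maps from the punctures to $\mathbf P$, up to $\iota$. Such identifications are classified by $\mathbf I$, by the pushout property of twisted curves [AGV, §5.2]. Conditions (ND) and (S) treat nodes and punctures alike. ∎

**Lemma 3.2.** *$M$ is of finite type. It is empty unless $2g-2+n+e+3\,\mathcal H\cdot\beta\ge0$.*

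*Proof.* The number in the statement is $\deg B$, which is nonnegative by Lemma 2.5. As $A$ is ample of fixed degree, the number of components is bounded. On each component the degrees of $f^*\mathcal H$ and $B$ lie between $0$ and their total degrees, so the multidegree of $\mathcal L$ is bounded. Hence $(X,\mathcal L,f)$ varies in a stack of finite type, and $(\lambda,\tau)$ varies in a linear scheme over it. ∎

### 3.2. The valuative criterion

Let $R=\mathbb C[[\varpi]]$, with fraction field $K$. We pass to finite extensions without changing notation.

**Proposition 3.3.** *A $K$-point of $M$ extends to an $R$-point after a finite extension, and the extension is unique up to unique isomorphism.*

*Proof.* Nodes of the generic fibre persist in any extension. Since $\mathbf I$ is separated, gluing isomorphisms over $K$ extend uniquely over $R$. By Lemma 3.1 we may assume that $X_K$ is smooth.

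We first work on its coarse curve $C_K$, with the data
$$N_K=\mathcal L_K^2,\qquad \rho=\lambda^2\colon f^*\mathrm{Sym}^2\mathcal F\to N_K,\qquad \tau\colon\omega_{\log}\to N_K.$$
A *model* is a pointed nodal curve $C/R$ extending $C_K$, to which $f$ extends. It is a normal surface, and we write $C_0$ for its special fibre.

We call a model *good* if $N_K$ extends to a line bundle $N$ such that $\rho$ and $\tau$ extend and satisfy (ND) on $C_0$, with $\rho$ in place of $\lambda$. Such an $N$ is unique, since at the generic points of $C_0$ it is generated by the images of $\rho$ and $\tau$. Goodness is preserved by base change. A good model is *stable* if $A=\omega_{\log}\otimes N^3\otimes f^*\mathcal H^9$ is ample.

*Step 1. Finitely many given models are dominated by a good model.*

Choose global generators of $\mathrm{Sym}^2\mathcal F\otimes\mathcal H^2$ and of $\mathcal H$. They give sections $\rho_i$ of $N_K\otimes f^*\mathcal H^2$ and $h_j$ of $f^*\mathcal H$. From now on we ignore those among $\rho_i,h_j,\tau$ that vanish identically.

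Let $Z$ be a finite set of $K$-points containing the punctures and the zeros of these sections. By stable reduction there is a model dominating the given ones in which $Z$ extends to disjoint sections of the smooth locus.

Near a point of $C_0$, choose a nonvanishing $h_j$ and a basis $w$ of $\omega_{\log}$. We call $\rho_i/h_j^2$ and $\tau(w)$ the *generators*. Their ratios have divisors supported on $Z\cup C_0$, so étale locally they are monomials up to units.

Consider first the point where a section in $Z$, with equation $x=0$, meets $C_0$. Up to units and a common basis of $N_K$, the generators are $x^{a_i}\varpi^{b_i}$ and $x^c\varpi^d$. Here $a_i$ and $c$ are the vanishing orders on $C_K$. Blow up this point of the section $k$ times, so that $x=\varpi^kx'$. At the new point the exponents of $\varpi$ are $b_i+ka_i$ and
$$d+kc\ \ \text{at a puncture } (w=dx'/x'),\qquad d+k(c-1)\ \ \text{otherwise } (w=dx').$$
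By (ND) on $C_K$, at least one of these exponents does not grow with $k$. For large $k$ the smallest exponent is therefore attained by a generator with $a_i=0$, or by $\tau(w)$ with $c=0$, or by $\tau(w)$ with $c=1$ at a point that is not a puncture. In each case (ND) holds at the new point. We do this for every section in $Z$.

Next consider a node $xy=\varpi^k$. The monomials define affine functions on the interval $[0,k]$, and these cross at finitely many rational points. After a base change, resolve the node into a chain of rational curves so that all crossing points become vertices. The new $\omega_{\log}$ is the pullback of the old one. At each new node one generator divides all the others, so (ND) holds there.

At every other point of $C_0$ the ratios of generators are units times powers of $\varpi$. Again one generator divides the others. The model is now good.

*Step 2. A stable good model exists.*

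Let $C$ be good but not stable. As $\deg A>0$, the curve $C_0$ is reducible. The proof of Lemma 2.5 gives a component $E$ contracted by $f$ with $\deg\omega_{\log}|_E\le0$ and $\deg N|_E\le0$. It is a smooth rational curve with one or two special points. Contract it to a point $p$ of a model $C'$. We claim that $C'$ is good. By normality, $\rho$ and $\tau$ extend across $p$ as soon as $N$ does.

If $\rho|_E\ne0$, then $N|_E$ is trivial. So $N$ is generated near $E$ by the image of a local section of $\mathrm{Sym}^2\mathcal F$. It descends to $C'$, and $\rho(p)\ne0$.

If $\rho|_E=0$, then $\tau$ does not vanish at the special points of $E$. Near $E$ we have $N=\omega_{\log}(\Delta)$, where $\Delta=\operatorname{div}\tau$ is horizontal and
$$\Delta\cdot E\le-\deg\omega_{\log}|_E\le1.$$
So either $\Delta$ misses $E$, or $E$ has one special point and $\Delta$ is a section near $E$. In the second case $p$ is not special, and the image $\Delta'$ of $\Delta$ is a section through it. In both cases $N'=\omega_{\log}(\Delta')$ satisfies (ND) at $p$.

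This proves the claim. Each contraction removes a component, so the process ends with a stable good model.

*Step 3. The stable good model is unique.*

Let $\psi\colon C''\to C$ be a morphism of good models. We claim that $\psi^*\omega_{\log}\subset\omega''_{\log}$ and $\psi^*N\subset N''$. The first inclusion holds because $C$, with boundary given by $C_0$ and the punctures, is log canonical.

For the second, consider an exceptional curve over a point $p$. If $\rho(p)\ne0$, then $\psi^*N$ is the image of $\rho$, which lies in $N''$. Otherwise $N=\tau(\omega_{\log}(\Delta))$ near $p$, where $\Delta$ is empty or is a section through a non-special point. Adding $\Delta$ to the boundary keeps the pair log canonical. Hence $\psi^*(\omega_{\log}(\Delta))\subset\omega''_{\log}$ at the generic point of the exceptional curve, and the claim follows.

Since $C$ is normal, we obtain $H^0(C,A^k)=H^0(C'',A''^k)$ inside $H^0(C_K,A_K^k)$ for all $k\ge0$. By Step 1, the ring $\bigoplus_kH^0(C,A^k)$ does not depend on the good model; this can be checked after base change. A stable good model is the $\operatorname{Proj}$ of this ring, so it is unique.

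*Step 4. Square roots.*

Let $(C,N)$ be the stable good model. The bundle $\mathcal L_K$ defines a twisted stable map from $X_K$ to the gerbe of square roots of $N$ over $C$. By [AV, Thm. 1.4.1] it has a unique limit after a finite extension. The underlying pointed stable map to $C$ is the identity, by uniqueness of stable limits.

We obtain a twisted curve $X$ with coarse curve $C$, and a root $\mathcal L$ of $N$ on which the stabilizers act faithfully. Since $X$ is normal and $\lambda^2$ is regular, $\lambda$ is regular. This is an $R$-point of $M$. Conversely, every extension arises in this way from its coarse curve, which proves uniqueness. ∎

**Theorem 3.4.** *For every projective superscheme $\mathcal Y$ and all $g,\mathfrak n,\beta,e$, the Deligne–Mumford superstack $\overline{\mathfrak{SM}}_{g,\mathfrak n}(\mathcal Y,\beta,e)$ is proper.*

*Proof.* Properness can be checked on the bosonic reduction [BH2, Prop. 3.45]. There it follows from Lemma 3.2 and Proposition 3.3. ∎

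**Remark 3.5.** The case $c=1$ of Step 1 explains why (ND) allows simple zeros. In that case the exponent $d+k(c-1)$ is constant, so blowing up need not remove a common zero of $\lambda$ and $\tau$.

**Example 3.6.** Take $\mathcal Y=\mathbb A^{0|s}$ with $s>0$, and $g=e=0$, $\mathfrak n=(1,2)$. Then $\deg\mathcal L=1/2$, and the bosonic reduction of the superstack of stable supermaps is $[\mathbb A^s/\mu_2]$. The compactification adds the points of a $\mathbb P^{s-1}$, represented by curves with two components. One component carries the NS puncture. The other carries both RR punctures; on it $\mathcal L$ is trivial, $\lambda$ is a nonzero constant and the distribution is integrable. Taken separately, the two components have $e=1$ and $e=-1$. So nonzero values of $e$ are needed for gluing.

## 4. The obstruction theory and the virtual dimension

From now on $\mathcal Y$ is smooth of dimension $r|s$. On the universal supercurve put
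$$\mathcal V=\mathcal Hom(\mathcal D,\mathcal T/\mathcal D)\oplus\phi^*T_{\mathcal Y}.$$

**Theorem 4.1.** *The complex $(R\pi_*\mathcal V)^\vee$ is a perfect obstruction theory for $\overline{\mathfrak{SM}}\to\mathfrak C$. Put $m=n_{RR}+e$ and $\delta=\int_\beta(c_1(T_Y)-c_1(\mathcal F))$. The virtual dimension of $\overline{\mathfrak{SM}}$ is*
$$\begin{aligned}\operatorname{even\ vdim}&=(r-3)(1-g)+n_{NS}+m(1+s/2)+\delta,\\ \operatorname{odd\ vdim}&=(s-2)(1-g)+n_{NS}+m(r+1)/2+\delta.\end{aligned}$$

*Proof.* The superstack $\overline{\mathfrak{SM}}$ is open in the superstack of sections of the smooth morphism $\mathbb G\times\mathcal Y\to\mathcal X$. The bundle $\mathcal V$ is the pullback of the relative tangent bundle of this morphism. The differential of the universal section is a map $\mathcal V^\vee\to\pi^*\mathbb L_{\overline{\mathfrak{SM}}/\mathfrak C}$. By the projection formula it corresponds to a map $(R\pi_*\mathcal V)^\vee\to\mathbb L_{\overline{\mathfrak{SM}}/\mathfrak C}$.

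Over an affine square-zero extension with ideal $I$, a section lifts locally. The obstruction to a global lift lies in the even part of $H^1(\mathcal V\otimes I)$, and the lifts form a torsor under the even part of $H^0(\mathcal V\otimes I)$. This is the criterion of [BF, Thm. 4.5]. Its proof uses only the universal property of the cotangent complex, which is established for superstacks in [BHPR]. The theory is perfect because the fibres of $\pi$ are curves.

For the dimension we restrict to $M$. There the relevant sheaves have the following classes as $\mathcal O_X$-modules.

| Sheaf | Even part | Odd part |
|---|---|---|
| $\mathcal T$ | $\omega_{\log}^{-1}+\mathcal O$ | $\mathcal L\,\omega_{\log}^{-1}+\mathcal L^{-1}$ |
| $\mathcal Hom(\mathcal D,\mathcal T/\mathcal D)$ | $\mathcal L^2\omega_{\log}^{-1}$ | $\mathcal L\,\omega_{\log}^{-1}$ |
| $\phi^*T_{\mathcal Y}$ | $f^*T_Y+f^*\mathcal F^\vee\otimes\mathcal L$ | $f^*\mathcal F^\vee+f^*T_Y\otimes\mathcal L$ |

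By Lemma 2.2 we have $\dim\mathfrak C=-\chi(\mathcal T)$, so the virtual dimension is $\chi(\mathcal V)-\chi(\mathcal T)$. Riemann–Roch for twisted curves [AGV, §7.2] gives
$$\chi(\mathcal L)=m/2,\qquad -\chi(\mathcal L^{-1})=2g-2+n_{NS}+m/2,$$
$$\chi(\mathcal L^2\omega_{\log}^{-1})-\chi(\omega_{\log}^{-1})-\chi(\mathcal O)=3g-3+n_{NS}+m.$$
Summing the columns yields the two formulas. ∎

On the open substack of Proposition 2.7, the first summand of $\mathcal V$ gives the relative tangent complex of $\mathfrak M^{\rm pre}\to\mathfrak C$. The second gives the obstruction theory of [BHPR] relative to $\mathfrak M^{\rm pre}$.

The even part of the theory, restricted to $M$, is the usual obstruction theory for the data (2.1) relative to the smooth stack $\mathfrak C_{\rm bos}$. It defines a class $[M]^{\rm vir}$ of dimension $\operatorname{even\ vdim}$. By the table, the odd part of the virtual tangent bundle along $M$ is
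$$\mathbb T^-=R\pi_*\bigl(f^*\mathcal F^\vee+f^*T_Y\otimes\mathcal L-\mathcal L^{-1}\bigr). \tag{4.1}$$

## 5. Gromov–Witten classes

There are several conventions for weighting odd directions, and we treat them together. Let $\Bbbk$ be a $\mathbb Q$-algebra, and let $\mathsf c$ be the multiplicative characteristic class given by an invertible series $\mathsf c(x)\in\Bbbk[[x]]$. Besides $\mathsf c=1$, natural choices are:

* $1+e^{-x}$, the Todd character of an odd bundle in super Riemann–Roch [BH1, §4];
* $(u+x)^{-1}$, the inverse equivariant Euler class, as in [KSY];
* $u+x$, the equivariant form of the Euler class used in [Nor, Dan].

In the last two cases $\Bbbk=\mathbb Q[u^{\pm1}]$.

The state space is $H^*(\mathbf I,\Bbbk)$, the sum of an NS sector $H^*(Y,\Bbbk)$ and an RR sector $H^*(\mathbf P,\Bbbk)$. We declare the sectors orthogonal and give them the nondegenerate pairings
$$\eta(a,b)=\frac12\int_Yab\,\mathsf c(\mathcal F^\vee),\qquad \eta(a,b)=\int_{\mathbf P}ab\,\mathsf c(\mathcal F^\vee+T_Y\otimes L-L^{-1}),$$
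where $L$ is the universal line bundle on $\mathbf P$.

Let $M_{g,n}(\beta,e)$ be the union of the stacks $M$ over all assignments of types to the $n$ punctures. For $2g-2+n>0$, let $\mathrm{st}\colon M_{g,n}(\beta,e)\to\overline{\mathcal M}_{g,n}$ be the stabilization of the coarse curve. It is proper by Theorem 3.4, so we can define
$$\Omega_{g,n}(a_1,\dots,a_n)=\sum_{\beta,e}Q^\beta t^e\,\mathrm{st}_*\Bigl(\mathsf c(\mathbb T^-)\prod_i\mathrm{ev}_i^*a_i\cap[M_{g,n}(\beta,e)]^{\rm vir}\Bigr).$$
By Lemma 3.2, the coefficient of each $Q^\beta$ is a Laurent series in $t$. Products of these classes are therefore defined.

**Theorem 5.1.** *Let $\mathcal Y$ be a smooth projective superscheme. The classes $\Omega_{g,n}$ are $S_n$-equivariant and invariant under smooth projective deformations of $\mathcal Y$. Let $\sum_k\gamma_k\otimes\gamma^k$ be the tensor inverse to $\eta$. Under the separating and nonseparating gluing morphisms, the pullbacks of $\Omega_{g,n}(a_1,\dots,a_n)$ are respectively*
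$$\sum_k\Omega_{g_1,n_1+1}(a_1,\dots,a_{n_1},\gamma_k)\otimes\Omega_{g_2,n_2+1}(\gamma^k,a_{n_1+1},\dots,a_n)$$
*and*
$$\sum_k\Omega_{g-1,n+2}(a_1,\dots,a_n,\gamma_k,\gamma^k),$$
*with the usual sign rule for odd cohomology.*

*Proof.* Equivariance is clear. For a smooth projective family of targets over a smooth base, the arguments of Section 3 apply over the base. The obstruction theories of the fibres are restrictions of a relative one. Deformation invariance then follows from [BF, Prop. 7.2].

For the gluing formulas we follow [Beh] and [AGV, §§5–6]. Let $\mathfrak M^{\rm tw}$ be the stack of twisted curves. Over its universal curve consider the smooth stack
$$W=\bigl[(\operatorname{Tot}\mathcal F^\vee\times\operatorname{Tot}\omega_{\log}^{-1})/\mathbb G_m\bigr],$$
with weights $1$ and $2$. The data $(\mathcal L,f,\lambda,\tau)$ form a section of $W$. The pullback of the relative tangent complex of $W$ is $\Theta=[\mathcal O\to\mathcal V^{\rm even}]$, in degrees $-1$ and $0$.

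The morphism $\mathfrak C_{\rm bos}\to\mathfrak M^{\rm tw}$ is smooth with tangent complex $R\pi_*\mathcal O[1]$. Hence $(R\pi_*\Theta)^\vee$ is an obstruction theory relative to $\mathfrak M^{\rm tw}$ that defines the same class $[M]^{\rm vir}$, as in [CKM, §4.5]. We now compare the two sides in three steps.

First, pull back a gluing morphism along the flat map $\mathfrak M^{\rm tw}\to\overline{\mathcal M}_{g,n}$. The resulting cycle is the pushforward of the sum of the stacks of twisted curves with a distinguished node of the corresponding kind. Each occurs with multiplicity equal to the order $\nu$ of the stabilizer of that node, because the coarse node has parameter $q^\nu$. Virtual pullback commutes with Gysin maps and proper pushforward [Man]. So the Gysin pullback of $[M]^{\rm vir}$ is the sum, with these multiplicities, of the virtual classes of the stacks of maps with a distinguished node.

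Second, by Lemma 3.1 these stacks are fibre products over the diagonal of $\mathbf I$. By (ND), the section of $W$ takes values in $\mathbf P$ at the node. The invariant part of $\Theta$ there is thus $\mathrm{ev}^*T_{\mathbf I}$. The normalization sequence gives a triangle
$$R\pi_*\Theta\to R\tilde\pi_*\tilde\Theta\to\mathrm{ev}^*T_{\mathbf I},$$
where tildes refer to the partial normalization. This is the compatibility of obstruction theories in [BF, Prop. 7.5]. It shows that the virtual class of the fibre product is the Gysin pullback, along the diagonal, of the virtual class for the normalized curves. The involution $\iota$ acts trivially on cohomology, since it belongs to the connected group that rescales $\tau$.

Third, apply the normalization sequence to (4.1). It gives $\mathbb T^-=\tilde{\mathbb T}^--\mathrm{ev}^*\mathbb K$, where $\mathbb K=\mathcal F^\vee$ at an NS node and $\mathbb K=\mathcal F^\vee+T_Y\otimes L-L^{-1}$ at an RR node.

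Altogether, the node contributes the diagonal class of the relevant component of $\mathbf I$, multiplied by $\nu\,\mathsf c(\mathbb K)^{-1}$. This is the tensor inverse to $\eta$. Summing over the splittings of $\beta$ and $e$ gives both formulas. ∎

In particular, the rule $\eta(a\star b,a')=\Omega_{0,3}(a,b,a')$ defines an associative and supercommutative quantum product for every smooth projective superscheme. The classes $\Omega_{g,n}$ depend only on the pair $(Y,\mathcal F)$. Any deformation invariant theory has this property, since $\mathcal Y$ deforms to its split model.
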